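# One martingale for the meeting time on a small world

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertacchi and Borrello found the limit law of the meeting time of two random walks on a torus with an added random perfect matching. We give a short proof. A single application of Dynkin's formula produces the exponential tail, its rate and its prefactor. The only non-elementary fact quoted is Cheeger's inequality. The proof is uniform in the starting point, removes the original growth condition on the initial distance, and also covers discrete time.

## 1. Introduction

### The model

Fix $d\ge1$ and $\beta\in(0,1)$. Let $\mathcal N\subset\mathbb Z^d$ be either $\{\|a\|_1\le1\}$ or $\{\|a\|_\infty\le m\}$. Let $\mu$ be a symmetric probability measure on $\mathcal N$ with $\mu(0)<1$. Put
$$V=(\mathbb Z/2L\mathbb Z)^d,\qquad N=|V|=(2L)^d .$$
Let $\sigma$ be a uniform perfect matching of $V$, viewed as an involution, with law $\mathbf P$ and expectation $\mathbf E$.

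The *small world* $S$ joins each $x$ to $\sigma x$ and to $x+a$ for $a\in\mathcal N$. Its graph distance is $d_S$. A step of the walk goes from $x$ to $\sigma x$ with probability $\beta$, and to $x+a$ with probability $(1-\beta)\mu(a)$. The transition matrix $Q$ is symmetric.

Given $\sigma$, let $X,Y$ be independent walks that step at rate 1. Their kernel is $p_t=e^{t(Q-I)}$. Write $\mathbb P^{x,y}$ for their law when started at $(x,y)$, and put
$$T=\inf\{s\ge0:X_s=Y_s\}.$$
For walks started together, $T^+$ denotes the first meeting at or after the first step of either walk.

The *big world* of Durrett and Jung [10] is the free product $\mathcal B=\mathbb Z^d*\mathbb Z_2$. Let $o$ be its identity, $j$ the generator of $\mathbb Z_2$, and $|b|$ the word length with respect to $\mathcal N\cup\{j\}$. Let $\xi_t$ be the rate-1 walk from $o$ that multiplies on the left by $j$ with probability $\beta$, and by $a$ with probability $(1-\beta)\mu(a)$. Let $q_t$ be the law of $\xi_t$, and set
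$$G(b)=\int_0^\infty q_{2t}(b)\,dt,\qquad \theta=G(o).$$
For $x\in\mathbb Z^d\subset\mathcal B$, the number $G(x)$ is called $G^{ev}_{\mathcal B}(x)$ in [4].

The group $\mathcal B$ acts on $V$, with $\mathbb Z^d$ acting by translations and $j$ acting as $\sigma$. Put $\phi(b)=b\cdot0$. For $x\in V$, let $\hat x$ be a shortest element of $\phi^{-1}(x)$, so that $|\hat x|=d_S(0,x)$.

### Results

All limits are as $L\to\infty$, and "in probability" refers to $\mathbf P$.

**Theorem 1.** *We have $0<\theta<\infty$. For every sequence $s_L\to\infty$,*
$$\max_{x\in V}\ \sup_{s\ge s_L}\left|\mathbb P^{x,0}(T>s)-\Big(1-\frac{G(\hat x)}{\theta}\Big)e^{-s/(N\theta)}\right|\longrightarrow0\quad\text{in probability.}$$

The main theorem of Bertacchi and Borrello [4, Theorem 1.1] follows.

**Corollary 2.** *Let $Nt_L\to\infty$ and $\alpha_L\to\infty$.*

*(a) For fixed $x\in\mathbb Z^d\setminus\{0\}$,*
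$$\sup_{t\ge t_L}\left|\mathbb P^{x,0}(T>Nt)-\Big(1-\frac{G(x)}\theta\Big)e^{-t/\theta}\right|\to0\quad\text{in probability.}$$
*For $x=0$ the same holds for $T^+$, with prefactor $1/(2\theta)$.*

*(b) For distant starting points,*
$$\max_{x:\,d_S(0,x)\ge\alpha_L}\ \sup_{t\ge0}\left|\mathbb P^{x,0}(T>Nt)-e^{-t/\theta}\right|\to0\quad\text{in probability.}$$

*(c) The limits in (a) hold, uniformly in $t\ge t_L$, for the annealed law $\mathbf E\,\mathbb P^{x,0}$. Moreover, $\mathbf E\,\mathbb P^{x,0}(T>Nt)\to e^{-t/\theta}$ uniformly in $t\ge0$ and in all $x$ at torus distance at least $\alpha_L$ from $0$.*

Statements (a) and (b) are parts 3 and 4 of the theorem in [4], and (c) gives parts 1 and 2. That paper assumes $\alpha_L\ge(\log\log L)^2$.

Two details of the statement in the arXiv version of [4] need correcting.

- **Uniformity at $t=0$.** For fixed $x$, it claims uniformity on all of $t\ge0$. This is false: for $x\neq0$ the probability at $t=0$ is $1$, not $1-G(x)/\theta$. We prove uniformity on $t\ge t_L$ whenever $Nt_L\to\infty$. The remark in Section 5 gives the formula that is uniform down to $t=0$.
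- **The case $x=0$.** With the definition $\inf\{s>0:X_s=Y_s\}$ used there, continuous-time walks started together meet at time $0$, so we use $T^+$. The printed prefactor $1/\theta$ is correct in discrete time (Section 6). In continuous time it is $1/(2\theta)$, because the first step comes after mean time $1/2$.

### Previous work

Durrett [9, Chapter 6] proved an exponential limit for $d=1$ and stationary starting points. The only proof of the full theorem that I know is the one in [4], which follows the Laplace transform method of Cox [8]. It splits a double integral at the scales $\log\log L$ and $\log L$, and estimates the pieces in both annealed and quenched form. It also needs isoperimetry with failure probability $o(L^{-2d})$, derived from a strengthened theorem on the configuration model.

Several other results supply parts of a possible alternative proof.

- Aldous and Brown [1] and Oliveira [14] give general exponential approximations, which leave the mean to be identified.
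- The First Visit Time Lemma (see [13] for a simplified proof) identifies the rate on random regular graphs [3, 7].
- Chen [6] gives a direct Laplace transform proof on random regular graphs, for stationary starting points, with the spectral gap quoted.
- Hermon, Sly and Sousi [12] prove a spectral gap for simple random walk on graphs with an added matching, by comparison with the configuration model.

### What is new

The proof below uses none of those results. It rests on three simplifications.

1. **An explicit approximate eigenfunction.** If $g$ is the centred Green function, then $\theta-g$ is almost an eigenfunction of the pair of walks killed on meeting. Dynkin's formula therefore gives the tail of $T$ directly. No transform has to be inverted, and there is no passage from stationary to fixed starting points.
2. **One bound for all starting points.** The error caused by meeting at an atypical vertex is bounded by a quantity independent of $x$. Translation invariance computes the mean of that quantity.
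3. **Only qualitative information about the graph.** We need a spectral gap with probability tending to 1, and local convergence on fixed finite sets. Both are proved here. There are no logarithmic cutoffs, and transience of the big world comes as a by-product.

Some ingredients are borrowed. The function $2g$ is the classical fundamental matrix [2]. The counting in Lemma 3 is in the spirit of Ganguly and Peres [11] and Chatterjee and Diaconis [5]. Bounding the law of the meeting place through a holding time appears, for stationary walks, in Chen [6, Section 4]. Identity (7) is the familiar stationarity of the environment seen from the walker.

## 2. The spectral gap

Write $\|f\|^2=\sum_x f(x)^2$. We use the following form of **Cheeger's inequality** [15]. Let $R$ be a symmetric stochastic matrix on $V$ such that $\sum_{x\in A,\,y\notin A}R(x,y)\ge\Phi|A|$ whenever $|A|\le N/2$. Then $\langle f,Rf\rangle\le(1-\Phi^2/2)\|f\|^2$ whenever $\sum f=0$.

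**Lemma 3.** *There is $\gamma>0$, independent of $L$, such that the event*
$$\mathcal E=\Big\{\|Qf\|\le(1-\gamma)\|f\|\ \text{ whenever }\textstyle\sum f=0\Big\}$$
*has probability tending to 1.*

*Proof.* Choose $v\ne0$ with $\mu(v)>0$, and let $\tau x=x+v$. For a permutation $\rho$ of $V$, put $\partial_\rho A=|\rho A\setminus A|$. Then $\partial_{\rho\rho'}A\le\partial_\rho A+\partial_{\rho'}A$.

Let $\varepsilon=10^{-3}$. Call a set $A$ of size $k\in[1,N/2]$ *smooth* if $\partial_{\tau^2}A\le\varepsilon k$.

For large $L$, every cycle of $\tau^2$ has length at least $1/\varepsilon$. A smooth set thus consists of at most $\varepsilon k$ whole cycles and at most $\varepsilon k$ arcs of other cycles. Regard each whole cycle as an arc. A union of disjoint arcs is determined by its set of first points and its set of last points. So the number of smooth sets of size $k$ is at most
$$\Bigg(\sum_{i\le2\varepsilon k}\binom Ni\Bigg)^2\le\Big(\frac{eN}{2\varepsilon k}\Big)^{4\varepsilon k}\le\Big(\frac Nk\Big)^{k/16}.$$
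The last step uses $N/k\ge2$ and $(e/2\varepsilon)^{4\varepsilon}\le2^{1/16-4\varepsilon}$.

Now fix sets $A,A'$ of size $k$, and reveal the partners of unmatched vertices of $A$ one at a time. After $i<k/2$ revelations, some vertex of $A$ is still unmatched. If all $i$ partners so far lie in $A'$, the next one does so with probability at most
$$\frac{k-i}{N-2i-1}\le\Big(1+\frac2N\Big)\frac kN\le\Big(\frac kN\Big)^{1/2}\qquad(N\ge6).$$
Hence $\mathbf P(\sigma A=A')\le(k/N)^{k/4}$. The probability that $A$ and $\sigma A$ are both smooth for some $A$ is therefore at most $\sum_{1\le k\le N/2}(k/N)^{k/8}$. This tends to 0, since each term does and the $k$th term is at most $2^{-k/8}$.

Outside that event, every $A$ with $|A|\le N/2$ satisfies
$$\varepsilon|A|\le\partial_{\tau^2}A+\partial_{\tau^2}(\sigma A)=\partial_{\tau^2}A+\partial_{\sigma\tau\tau\sigma}A\le\partial_{\tau^2}A+\partial_{\sigma\tau}A+\partial_{\tau\sigma}A .$$
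Two steps of the walk apply each of $\tau^2$, $\sigma\tau$, $\tau\sigma$ with probability at least $c^2$, where $c=\min\{\beta,(1-\beta)\mu(v)\}$. So Cheeger's inequality applies to $R=Q^2$ with $\Phi=c^2\varepsilon$. Since $\|Qf\|^2=\langle f,Q^2f\rangle$, we may take $\gamma=\Phi^2/4$. ∎

From now on we work on $\mathcal E$, which does not affect convergence in probability. Write $\mathbf E_*=\mathbf E[\,\cdot\mid\mathcal E]$. The conditional law of the matching is still invariant under translations of $V$.

On $\mathcal E$ we have
$$\|p_t(x,\cdot)-1/N\|\le e^{-\gamma t},\qquad\text{and in particular}\qquad p_t(x,y)\le\frac1N+e^{-\gamma t}.\tag{1}$$
Define the symmetric function
$$g(x,y)=\int_0^\infty\Big(p_{2t}(x,y)-\frac1N\Big)dt .$$
By (1) and the equation $\frac{d}{dt}p_{2t}=2(Q-I)p_{2t}$,
$$\|g(\cdot,y)\|\le\frac1{2\gamma},\qquad (Q-I)\,g(\cdot,y)=\frac12\Big(\frac1N-\mathbf 1_{\{y\}}\Big).\tag{2}$$

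## 3. Comparison with the big world

**Lemma 4.**

*(i) For fixed $b\in\mathcal B\setminus\mathbb Z^d$, we have $\max_x\mathbf P(\phi(b)=x)\to0$. On any fixed finite subset of $\mathcal B$, the map $\phi$ is injective with probability tending to 1.*

*(ii) We have $0<\theta<\infty$, and $G(b)\to0$ as $|b|\to\infty$.*

*(iii) We have $\mathbf E_*\max_x|g(x,0)-G(\hat x)|\to0$.*

*Proof.* (i) Write $b=a_kj\cdots a_1ja_0$ with $k\ge1$, $a_i\in\mathbb Z^d$ and $a_1,\dots,a_{k-1}\ne0$. Apply these factors to $0$ from right to left, revealing $\sigma$ only when needed. Call a jump along $\sigma$ *far* if it lands at torus distance more than $\max_i\|a_i\|_1$ from $x$ and from every vertex visited earlier.

A jump from a vertex whose partner is unrevealed is far with conditional probability $1-O(1/N)$. After a far jump, translation by $a_i\ne0$ leads, for large $L$, to an unvisited vertex, whose partner is again unrevealed. So with probability $1-O(1/N)$ all $k$ jumps are far, and then $\phi(b)\neq x$.

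Injectivity follows, because $\phi(b)=\phi(b')$ means $\phi(b^{-1}b')=0$, and a fixed nonzero translation moves $0$ for large $L$.

(ii) The process $\phi(\xi_t)$ is the small-world walk started at $0$, so
$$p_t(0,x)=\sum_{b:\,\phi(b)=x}q_t(b).\tag{3}$$
Choose any matching in $\mathcal E$. Then (1) and (3) give $q_t(b)\le1/N+e^{-\gamma t}$. Letting $L\to\infty$, we get $q_t(b)\le e^{-\gamma t}$. Hence $G$ is finite, and $G(b)\to0$ by dominated convergence. Also $\theta>0$, since $q_t(o)\ge e^{-t}$.

(iii) If $\phi$ is injective on $\{|b|\le R\}$, then every preimage of $x$ other than $\hat x$ has length more than $R$. In that case (3) gives, for all $x$,
$$0\le p_t(0,x)-q_t(\hat x)\le\sum_{|b|>R}q_t(b).$$
As $R$ is arbitrary, (i) shows that for each fixed $t$,
$$\max_x\big|p_{2t}(0,x)-1/N-q_{2t}(\hat x)\big|\to0\quad\text{in probability.}$$
On $\mathcal E$ this quantity is at most $2e^{-2\gamma t}$. Apply $\mathbf E_*$, integrate over $t$, and use dominated convergence. ∎

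## 4. Proof of Theorem 1

Put
$$\lambda=\frac1{N\theta},\qquad h=\theta-g,\qquad w(z)=|h(z,z)|,\qquad Z_r=(X_r,Y_r).$$
Lemma 4(iii), at $x=0$, gives $\mathbf E_*w(0)\to0$.

We may assume $s_L\le N$. Fix $K\ge1$, and first consider $s\in[s_L,KN]$. We write $\mathbb E$ for expectation under $\mathbb P^{x,0}$.

**The martingale.** The generator $\mathcal L$ of $Z$ is the sum of $Q-I$ acting on each variable. By (2), $\mathcal Lh=-1/N=-\lambda\theta$ off the diagonal. Equivalently,
$$(\mathcal L+\lambda)h=-\lambda g\qquad\text{off the diagonal.}$$
Dynkin's formula for the finite chain $Z$, at the bounded stopping time $T\wedge s$, gives
$$\mathbb E\big[e^{\lambda(T\wedge s)}h(Z_{T\wedge s})\big]=h(x,0)-\lambda\,\mathbb E\int_0^{T\wedge s}e^{\lambda r}g(Z_r)\,dr .$$
Multiply by $e^{-\lambda s}$. On $\{T>s\}$, the variable on the left becomes $\theta-g(Z_s)$. On $\{T\le s\}$, its modulus is at most $w(Y_T)$. Hence
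$$\big|\theta\,\mathbb P^{x,0}(T>s)-h(x,0)e^{-\lambda s}\big|\le\mathbb E|g(Z_s)|+\lambda\int_0^s\mathbb E|g(Z_r)|\,dr+\mathbb E[w(Y_T);T\le s].\tag{4}$$

**The first two terms.** Condition on $Y_r$ and apply Cauchy–Schwarz. By (1) and (2),
$$\mathbb E|g(Z_r)|\le\|p_r(x,\cdot)\|\,\max_y\|g(\cdot,y)\|\le\frac{N^{-1/2}+e^{-\gamma r}}{2\gamma}.\tag{5}$$
So for fixed $K$ the first two terms on the right of (4) are $O(N^{-1/2}+e^{-\gamma s_L})$, uniformly in $x$ and $s$.

**The third term.** With probability $e^{-2}$, independently of the past, neither walk steps during the unit of time after $T$. Therefore
$$
\begin{aligned}
\mathbb E[w(Y_T);T\le s]&\le e^2\int_0^{KN+1}\mathbb E[w(Y_r);X_r=Y_r]\,dr\\
&= e^2\int_0^{KN+1}\sum_zp_r(x,z)\,p_r(0,z)\,w(z)\,dr\\
&\le e^2\int_0^{KN+1}\Big(\frac1N+e^{-\gamma r}\Big)(p_rw)(0)\,dr=:W.
\end{aligned}\tag{6}
$$
The bound $W$ depends on neither $x$ nor $s$. By translation invariance, and because $p_r$ is doubly stochastic,
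$$\mathbf E_*(p_rw)(0)=\mathbf E_*\frac1N\sum_y(p_rw)(y)=\mathbf E_*\frac1N\sum_zw(z)=\mathbf E_*w(0).\tag{7}$$
Thus $\mathbf E_*W\le e^2(K+1+1/\gamma)\,\mathbf E_*w(0)\to0$.

**Conclusion.** The supremum of the left side of (4), over $x\in V$ and $s\in[s_L,KN]$, therefore tends to 0 in probability.

For $s>KN$, monotonicity of $\mathbb P^{x,0}(T>s)$ bounds that left side by its value at $KN$ plus $2|h(x,0)|e^{-K/\theta}$. Since $|h|\le\theta+1/(2\gamma)$ and $K$ is arbitrary, we obtain
$$D(0)\to0\ \text{ in probability},\qquad D(y):=\max_x\sup_{s\ge s_L}\big|\theta\,\mathbb P^{x,y}(T>s)-h(x,y)e^{-\lambda s}\big|.\tag{8}$$
By Lemma 4(iii), we may replace $h(x,0)$ by $\theta-G(\hat x)$. This proves Theorem 1. ∎

## 5. Proof of Corollary 2

(a) Put $s_L=Nt_L$. For fixed $x\ne0$, Lemma 4(i) gives $\hat x=x$ with probability tending to 1. Now apply Theorem 1.

For $x=0$, write $T^+=J+T'$, where $J$ is the time of the first step, an exponential variable of rate 2. The law of $T'$ is $\sum_zQ(0,z)\,\mathbb P^{z,0}(T\in\cdot)$. By (2),
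$$\sum_zQ(0,z)h(z,0)=h(0,0)+\frac12-\frac1{2N}\longrightarrow\frac12\quad\text{in probability.}$$
So (8) gives the claim for $T'$, uniformly on $s\ge s_L/2$. It passes to $T^+$ because, with $r_L=\min\{s_L/2,\sqrt N\}$,
$$\mathbb P^{0,0}(T'>s)\le\mathbb P^{0,0}(T^+>s)\le\mathbb P^{0,0}(T'>s-r_L)+e^{-2r_L}.$$

(b) Here $|\hat x|\ge\alpha_L$, so $G(\hat x)\to0$ uniformly by Lemma 4(ii). Theorem 1 with $s_L=\sqrt N$ gives the claim for $t\ge N^{-1/2}$. For smaller $t$, both $\mathbb P^{x,0}(T>Nt)$ and $e^{-t/\theta}$ lie between 1 and their values at $t=N^{-1/2}$. Those values tend to 1, uniformly in $x$.

(c) The errors in (a) are bounded, so their expectations tend to 0.

Next, let $x_L$ be any sequence whose torus distance from $0$ tends to infinity. For every fixed $b$ we have $\mathbf P(\phi(b)=x_L)\to0$. This is clear for $b\in\mathbb Z^d$, and is Lemma 4(i) otherwise. Hence $|\hat x_L|\to\infty$ and $G(\hat x_L)\to0$ in probability. Repeat the proof of (b) for $x_L$ and take expectations. Since the sequence was arbitrary, the convergence is uniform in $x$. ∎

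**Remark (uniformity down to $t=0$).** Fix $x\ne0$. Let $u(s)$ be the probability that two independent big-world walks from $x$ and $o$ have not met by time $s$. Then
$$\sup_{t\ge0}\big|\mathbb P^{x,0}(T>Nt)-u(Nt)e^{-t/\theta}\big|\to0\quad\text{in probability.}$$
To see this, map both walks to $V$ by $\phi$. Lemma 4(i) gives $\sup_{s\le s_0}|\mathbb P^{x,0}(T>s)-u(s)|\to0$ in probability for each fixed $s_0$. The same then holds with $s_0$ replaced by some $s_L\to\infty$ with $s_L\le\sqrt N$. For $s\ge s_L$, use (a) and the identity $G(x)=(1-u(\infty))\theta$, which is the strong Markov property at the first meeting. A product formula of this kind appears for random regular graphs in [3].

## 6. Discrete time

Suppose now that both walks step at every integer time. Put $p_n=Q^n$, and replace time integrals by sums over $n\ge0$, including those that define $G$ and $g$.

**Theorem 5.** *Theorem 1 and Corollary 2 hold in discrete time, with prefactor $1/\theta$ when $x=0$.*

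*Proof.* Lemma 3 controls both ends of the spectrum. So (1), Lemma 4 and (5) still hold, with $1/(2\gamma)$ replaced by $1/(1-e^{-2\gamma})$.

The sum defining $g$ telescopes under one step of the pair, which gives
$$\mathbb E^{x,y}h(Z_1)=h(x,y)-\frac1N+\mathbf 1_{\{x=y\}}.\tag{9}$$
Off the diagonal, the right side equals $(1-\lambda)h-\lambda g$. For integer $s$, optional stopping therefore yields
$$\mathbb E\big[(1-\lambda)^{-(T\wedge s)}h(Z_{T\wedge s})\big]=h(x,0)-\lambda\,\mathbb E\sum_{r<T\wedge s}(1-\lambda)^{-r-1}g(Z_r).$$
This gives (4) with $(1-\lambda)^s$ in place of $e^{-\lambda s}$, and these two differ by $o(1)$ uniformly in $s$. The first inequality in (6) is immediate, because $T$ is one of the summation times. So (8), Theorem 1 and the statements of Corollary 2 for $x\neq0$ follow as before.

For $x=0$, condition on $Z_1$. For $s\ge s_L$,
$$\big|\theta\,\mathbb P^{0,0}(T^+>s+1)-e^{-\lambda s}\,\mathbb E^{0,0}h(Z_1)\big|\le(QD)(0).$$
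As in (7), $\mathbf E_*(QD)(0)=\mathbf E_*D(0)$. This tends to 0 by (8), since $D$ is bounded. By (9), $\mathbb E^{0,0}h(Z_1)\to1$ in probability, which gives the prefactor $1/\theta$. Taking expectations gives the annealed statement. ∎
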